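\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Optimal smooth uncertainty principles for von Neumann bi-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal constant in the $L^2$ smooth support uncertainty principle of Huang, Liu and Wu, for all smoothing parameters and without assuming finite dimension. This is one case of an inequality for all exponents $1\le p,q\le 2$, which is optimal on explicit ranges and within a factor $3/2$ of optimal everywhere. In particular, the bound $k(1-\epsilon-\eta)^2$ of Huang, Liu and Wu and the bound $k(1-\epsilon-\eta)^p$ of Ayoush both improve to $k(1-\epsilon-\eta)$. We also prove a dimension-free smooth Hirschman-Beckner uncertainty principle with the optimal leading coefficient.
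\end{abstract}

\maketitle

\section{Introduction}
A function and its Fourier transform cannot both be concentrated on small sets. Donoho and Stark \cite{DS} gave a form of this principle that tolerates errors: if a function on $\mathbb{Z}_k$ and its transform live on two sets up to relative $L^2$ errors $\epsilon$ and $\eta$, with $\epsilon+\eta\le1$, then the product of the sizes of these sets is at least $k(1-\epsilon-\eta)^2$.

A. Wigderson and Y. Wigderson \cite{WW} extended this bound to $k$-Hadamard matrices $A$ with $A^*A=kI$, and they proved an $L^1$ version. Huang, Liu and Wu \cite{HLW} introduced von Neumann $k$-bi-algebras, which cover these matrices as well as the Fourier transforms of subfactors \cite{JLW} and fusion bialgebras \cite{LPW}. They defined a smooth support $\cS^p_\epsilon$, which is at most the usual approximate support $\cN^p_\epsilon$, and proved
\begin{equation}\label{eq:HLW}
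\cS^1_\epsilon(x)\cS^1_\eta(\cF(x))\ge k(1-\epsilon)(1-\eta),\qquad
\cS^2_\epsilon(x)\cS^2_\eta(\cF(x))\ge k(1-\epsilon-\eta)^2
\end{equation}
(Theorems 3.9 and 3.13 in \cite{HLW}). The second inequality assumes finite dimension, $\cF^*\cF=kI$ and $\epsilon+\eta\le1$.

The closest later work is due to Ayoush \cite{Ay}. For square $k$-Hadamard matrices with $A^*A=kI$, he proved
\begin{equation}\label{eq:Ay}
\cN^p_\epsilon(x)\cN^p_\eta(Ax)\ge k(1-\epsilon-\eta)^p,\qquad 1\le p\le2,\quad \epsilon+\eta\le1 .
\end{equation}
For $p=2$ he derived the stronger bound $k\cos^2(\arcsin\epsilon+\arcsin\eta)$ by the argument of Landau and Pollak \cite{LP}. He also showed that no such inequality holds for $p>2$, nor for $p>1$ without the hypothesis $A^*A=kI$.

In this paper, we look for the optimal constants. Assuming only $\cF^*\cF=kI$, we prove in Theorem \ref{thm:main} that
\[
\cS^p_\epsilon(x)\cS^q_\eta(\cF(x))\ge k\,\Gamma_{p,q}(\epsilon,\eta),\qquad p,q\in[1,2],\quad \epsilon,\eta\in[0,1),
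\]
where $\Gamma_{p,q}$ is the value of an extremal problem for functions taking two values. We have $\Gamma_{1,1}=(1-\epsilon)(1-\eta)$ and always $\Gamma_{p,q}\ge1-\epsilon-\eta$. So the exponents in \eqref{eq:HLW} and \eqref{eq:Ay} can be removed. Unless $p=q=2$, the bound is positive for all $\epsilon,\eta<1$.

If $\max(p,q)=2$, the constant is optimal for all $\epsilon$ and $\eta$, see Theorem \ref{thm:opt}. In particular, the optimal constant in the $L^2$ principle of \cite{HLW} is $0$ when $\epsilon^2+\eta^2\ge1$, and otherwise it is
\begin{equation}\label{eq:22}
\Gamma_{2,2}=
\begin{cases}
(1-\epsilon)(1-\eta),&\epsilon+\eta+3\epsilon\eta\le1,\\[1mm]
\displaystyle 4\max_{0<\theta<\pi/2}\Big(\frac{\sqrt{1-\epsilon^2}}{\cos\theta}-1\Big)\Big(\frac{\sqrt{1-\eta^2}}{\sin\theta}-1\Big),&\epsilon+\eta+3\epsilon\eta\ge1.
\end{cases}
\end{equation}
For $\epsilon=\eta$ the second expression equals $4(\sqrt{2-2\epsilon^2}-1)^2$. For every $p=q\in[1,2]$, the optimal constant is $(1-\epsilon)(1-\eta)$ whenever $\sqrt\epsilon+\sqrt\eta\le1$.

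For the approximate support we obtain a constant $\gamma_{p,q}\ge\Gamma_{p,q}$, which connects the $L^1$ bound of \cite{WW} to the Landau-Pollak bound. For $1<p,q<2$ and $\epsilon,\eta>0$, it is optimal if and only if $\gamma_{p,q}\le1/2$, see Theorem \ref{thm:rest}. This includes the whole range $\epsilon+\eta\ge1$. For $p,q<2$ there remains a range of parameters, for each of the two supports, in which we do not find the optimal constant. There our bounds are within a factor $3/2$ of it.

The paper is organized as follows. In Section \ref{sec:red}, we recall the definitions and reduce the problem to pairs of functions. In Section \ref{sec:up}, we prove the smooth support uncertainty principle, and a smooth Hirschman-Beckner uncertainty principle whose error does not depend on the dimensions (Theorem \ref{thm:ent}). In Section \ref{sec:opt}, we study optimality. The function $\Gamma_{p,q}$ is evaluated in Appendix \ref{sec:app}.

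\section{von Neumann bi-algebras and reduced pairs}\label{sec:red}
In this section, we fix the notation and pass to a commutative problem.

Let $\cA$ and $\cB$ be von Neumann algebras with finite faithful normal traces $d$ and $\tau$. We write $\|x\|_p=d(|x|^p)^{1/p}$ and $1/p+1/p'=1$. The range projection of $x$ is $\cR(x)$. We will use Jensen's operator inequality \cite{HP}: if $V$ is an isometry and $\phi$ is operator concave on an interval containing the spectrum of a self-adjoint operator $z$, then $V^*\phi(z)V\le\phi(V^*zV)$.

\begin{definition}
Let $k>0$ and let $\cF:\cA\to\cB$ be linear. We call $(\cA,\cB,d,\tau,\cF)$ an \textbf{isometric $k$-bi-algebra} if
\[
\|\cF(x)\|_\infty\le\|x\|_1,\qquad \|\cF(x)\|_2^2=k\|x\|_2^2,\qquad x\in\cA.
\]
\end{definition}

\begin{example}
Every von Neumann $k$-bi-algebra of \cite{HLW} with $\cF^*\cF=kI$ is isometric. Examples are matrices $A$ with $|A_{ij}|\le1$ and $A^*A=kI$, fusion bialgebras, and $2$-box spaces of irreducible subfactors of index $k$ (see Section 2 in \cite{HLW}).
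\end{example}

\begin{definition}[Definitions 3.1 and 3.4 in \cite{HLW}]
The \textbf{smooth support} and the \textbf{approximate support} of $x\in\cA$ are
\begin{align*}
\cS^p_\epsilon(x)&=\inf\{d(P\cR(x)):\ P\in\cA,\ 0\le P\le I,\ \|(I-P)x\|_p\le\epsilon\|x\|_p\},\\
\cN^p_\epsilon(x)&=\inf\{d(\cR(x')):\ x'\in\cA,\ \|x-x'\|_p\le\epsilon\|x\|_p\}.
\end{align*}
\end{definition}

One has $\cS^p_\epsilon\le\cN^p_\epsilon$ by Proposition 3.5 in \cite{HLW}. On $\mathbb{C}^n$ with the counting measure, $\cN^p_\epsilon(x)$ is the quantity $|\mathrm{supp}^p_\epsilon(x)|$ of \cite{WW,Ay}.

Let $f\ge0$ be a bounded function on a non-atomic finite measure space $X$. Then $\cS^p_\epsilon(f)$ is the infimum of $\int\varphi$ over all $\varphi$ with
\begin{equation}\label{eq:weight}
\varphi:X\to[0,1],\qquad \|(1-\varphi)f\|_p\le\epsilon\|f\|_p .
\end{equation}
Call $S\subseteq X$ a \textbf{top set} of $f$ if $\{f>z\}\subseteq S\subseteq\{f\ge z\}$ for some $z$. There is a top set of every measure up to $|X|$. Its indicator maximizes $\int\varphi f^p$ among all $\varphi:X\to[0,1]$ with the same integral. Hence $\cN^p_\epsilon(f)$ is the infimum of $|S|$ over top sets $S$ for which $\varphi=1_S$ satisfies \eqref{eq:weight}.

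\begin{definition}
Let $f,g\ge0$ be non-zero bounded functions on non-atomic finite measure spaces $X,Y$. We call $(f,g)$ a \textbf{reduced pair} if $\|f\|_2=\|g\|_2$ and $g=Tf$ for a contraction $T:L^2(X)\to L^2(Y)$ with $\|T\|_{1\to\infty}\le1$.
\end{definition}

In this situation $T^*g=f$, because $T$ is a contraction that preserves the norm of $f$. Also $\|T^*\|_{1\to\infty}\le1$ by duality. So $(g,f)$ is a reduced pair as well. The operator $T$ in the next lemma comes from the proof of Theorem 3.13 in \cite{HLW}.

\begin{lemma}\label{lem:red}
Let $x\in\cA$ be a non-zero element of an isometric $k$-bi-algebra. There is a reduced pair $(f,g)$ such that, for all $p\in[1,2]$ and $\epsilon\in[0,1)$,
\[
\cS^p_\epsilon(f)\le\cS^p_\epsilon(x),\qquad k\,\cS^p_\epsilon(g)\le\cS^p_\epsilon(\cF(x)),
\]
and the same inequalities hold for $\cN^p_\epsilon$.
\end{lemma}
\begin{proof}
Replacing $\tau$ by $\tau/k$, we may assume $k=1$. Since the algebras are finite, we can write $x=fV$ and $\cF(x)=gW$ with $f,g\ge0$ and $V,W$ unitary. Let $L^\infty(X)$ and $L^\infty(Y)$ be the unital von Neumann subalgebras generated by $f$ and $g$, with the measures given by the traces. Let $\Phi$ and $\Psi$ be the trace-preserving conditional expectations onto them. These contract every $p$-norm. So $T(z)=\Psi(\cF(zV)W^*)$ has the two required bounds, and $Tf=g$.

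Let $P$ be as in the definition of $\cS^p_\epsilon(x)$ and put $\varphi=\Phi(P)\cR(x)$. Then $\int\varphi=d(P\cR(x))$ and $(1-\varphi)f=\Phi((I-P)f)$. Thus $\varphi$ satisfies \eqref{eq:weight}.

Let $x'$ be as in the definition of $\cN^p_\epsilon(x)$. Put $Q=I-\cR(x')$ and $\varphi=\Phi(I-Q)$. Then $\int\varphi=d(\cR(x'))$. Since $t^{p/2}$ is operator concave,
\[
\int(1-\varphi)f^p=d(Qf^pQ)\le d\big((Qf^2Q)^{p/2}\big)=\|Q(x-x')\|_p^p\le\epsilon^p\|f\|_p^p .
\]

Finally, replace $X,Y$ by $X\times[0,1]$, $Y\times[0,1]$, and let $T$ first average over the new variable. The spaces are now non-atomic, and the last $\varphi$ can be replaced by a top set of measure $\int\varphi$. The same arguments apply to $g$.
\end{proof}

\section{Smooth uncertainty principles}\label{sec:up}
In this section, we treat the smooth support in \S\ref{sub:supp} and the smooth entropy in \S\ref{sub:ent}. Unless stated otherwise, $p,q\in[1,2]$ and $\epsilon,\eta\in[0,1)$ from now on.

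\subsection{Smooth support uncertainty principles}\label{sub:supp}
We first define the constants.

\begin{definition}
A tuple $(\kappa,u,v,h,l)\in[0,\infty)\times[0,1]^4$ is \textbf{admissible} if $u+v+\kappa uv=1$ and
\begin{equation}\label{eq:adm}
(1-\epsilon^p)(1+\kappa u^p)\le1-(1-h)^p,\qquad (1-\eta^q)(1+\kappa v^q)\le1-(1-l)^q .
\end{equation}
Let $\Gamma=\Gamma_{p,q}(\epsilon,\eta)$ be the infimum of $hl/(1+\kappa)$ over all admissible tuples. Let $\gamma=\gamma_{p,q}(\epsilon,\eta)$ be the infimum over those with $h=l=1$.
\end{definition}

\begin{remark}\label{rem:lower}
If $u,v\ge0$ satisfy \eqref{eq:adm} and $u+v+\kappa uv\ge1$, then decreasing $u$ and $v$ gives an admissible tuple. If $(\kappa,u,v,h,l)$ is admissible and $0<\kappa_0<\kappa$, define $u_0,v_0$ by $\kappa_0u_0^p=\kappa u^p$ and $\kappa_0v_0^q=\kappa v^q$. Then \eqref{eq:adm} is preserved, and $u_0+v_0+\kappa_0u_0v_0>1$ because $1/p+1/q\ge1$.
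\end{remark}

Put $\tilde\epsilon=\epsilon(1-\epsilon^p)^{-1/p}$ and $\tilde\eta=\eta(1-\eta^q)^{-1/q}$. By Remark \ref{rem:lower}, $\gamma=1/(1+\kappa)$, where $\kappa$ is the unique root of
\begin{equation}\label{eq:root}
\tilde\epsilon\,\kappa^{-1/p}+\tilde\eta\,\kappa^{-1/q}+\tilde\epsilon\tilde\eta\,\kappa^{1-1/p-1/q}=1 .
\end{equation}
Here we read $\kappa=0$ if $\epsilon=\eta=0$, and $\kappa=\infty$ if $p=q=2$ and $\epsilon^2+\eta^2\ge1$. When $\kappa$ is finite, $\gamma$ is attained by a tuple with equalities in \eqref{eq:adm}. Note that $\gamma\le1/2$ if and only if $(1+\tilde\epsilon)(1+\tilde\eta)\ge2$. Solving \eqref{eq:root} gives $\gamma_{1,1}=(1-\epsilon)(1-\eta)$, and $\gamma_{2,2}=\cos^2(\arcsin\epsilon+\arcsin\eta)$ for $\epsilon^2+\eta^2\le1$.

\begin{theorem}[The $(L^p,L^q)$ smooth support uncertainty principle]\label{thm:main}
Let $(\cA,\cB,d,\tau,\cF)$ be an isometric $k$-bi-algebra. For all $p,q\in[1,2]$, $\epsilon,\eta\in[0,1)$ and non-zero $x\in\cA$, we have
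\[
\cS^p_\epsilon(x)\cS^q_\eta(\cF(x))\ge k\,\Gamma_{p,q}(\epsilon,\eta),\qquad
\cN^p_\epsilon(x)\cN^q_\eta(\cF(x))\ge k\,\gamma_{p,q}(\epsilon,\eta).
\]
\end{theorem}

The following proposition makes the first bound explicit. It is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:Gamma}
For $p>1$, put $w_p(\epsilon)=\epsilon\big(\frac{p(1-\epsilon)}{1-\epsilon^p}\big)^{1/(p-1)}$.
\begin{enumerate}
\item We have $1-\epsilon-\eta\le\Gamma\le(1-\epsilon)(1-\eta)$.
\item We have $\Gamma=0$ if and only if $p=q=2$ and $\epsilon^2+\eta^2\ge1$.
\item We have $\Gamma_{p,p}=(1-\epsilon)(1-\eta)$ if $p=1$, or if $p>1$ and $w_p(\epsilon)+w_p(\eta)\le1$. The last inequality holds whenever $\sqrt\epsilon+\sqrt\eta\le1$.
\item If $\epsilon^2+\eta^2<1$, then $\Gamma_{2,2}$ is given by \eqref{eq:22}.
\end{enumerate}
\end{proposition}

To prove Theorem \ref{thm:main}, we compare $f$ with a flat function of height $a$ on a set of measure $s$. For $c>0$ and $r\ge0$, let
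\[
R_c(r)=\int_c^\infty z^{p-2}(r-z)_+\dd z .
\]
We also allow $c=0$ when $p>1$. This function vanishes for $r\le c$, and
\begin{equation}\label{eq:R}
p(p-1)R_c(r)=r^p-pc^{p-1}r+(p-1)c^p,\qquad r\ge c .
\end{equation}
Given $f$ and $s,a>0$, put
\begin{align*}
D(z)&=\int(f-z)_+-s(a-z)_+,\\
J(c)&=\int R_c(f)-sR_c(a)=\int_c^\infty z^{p-2}D(z)\dd z .
\end{align*}

\begin{definition}
We say that $f$ \textbf{$p$-dominates} $(s,a)$ if $J(c)\ge0$ for all $c>0$.
\end{definition}

Integration by parts gives $\int_m^\infty D=m^{2-p}J(m)+(2-p)\int_m^\infty z^{1-p}J(z)\dd z$ for $m>0$. Since $p\le2$, domination implies $\int_m^\infty D\ge0$, that is,
\begin{equation}\label{eq:dom2}
\int(f-m)_+^2\ge s(a-m)_+^2,\qquad m\ge0 .
\end{equation}

The next lemma replaces an arbitrary weight $\varphi$ by a constant weight $h$ on the flat part. It uses a sign-change argument of the type in \cite{KN}.

\begin{lemma}\label{lem:flat}
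Let $f\ge0$ be bounded and non-zero, and let $\varphi$ satisfy \eqref{eq:weight}. There are $s,a>0$, $h\in(0,1]$ and $E\ge0$ such that $f$ $p$-dominates $(s,a)$ and
\[
sh\le\int\varphi,\qquad \int f^p=sa^p(1+E),\qquad (1-\epsilon^p)(1+E)\le1-(1-h)^p .
\]
If $\varphi=1_S$, one can take $h=1$, $s=|S|$ and $sa^p=\int_Sf^p$.
\end{lemma}
\begin{proof}
Suppose first that $p=1$ or that $\varphi$ is an indicator, so that $(1-\varphi)^p=1-\varphi$. Take $h=1$, $s=\int\varphi$ and $sa^p=\int\varphi f^p\ge(1-\epsilon^p)\int f^p$. The derivative of $R_c(r)$ with respect to $r^p$ is $\frac1p\int_{\min(c/r,1)}^1z^{p-2}\dd z$, which is non-decreasing in $r$. So $R_c(r)$ is convex in $r^p$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
J(c)\ge\int(1-\varphi)R_c(f)\ge0 .
\end{equation}

Now let $p>1$ and let $\varphi$ be arbitrary. For $0\le c<\|f\|_\infty$, define $a=a(c)>c$ and $s=s(c)>0$ by
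\[
s(a-c)=\int(f-c)_+,\qquad sR_c(a)=\int R_c(f).
\]
The quotient $R_c(r)/(r-c)$ is jointly continuous and strictly increasing in $r>c$. The ratio of the two integrals is an average of its values. Hence $a$ and $s$ exist, are unique, and depend continuously on $c$.

For this choice, $D(c)=J(c)=0$. The function $D$ is convex on $[0,a]$ and non-negative on $[a,\infty)$. Since $J(c)=0$, it has a zero $z_0\in(c,a]$. By convexity,
\begin{equation}\label{eq:sign}
D\le0\ \text{ on }[c,z_0],\qquad D\ge0\ \text{ elsewhere on }[0,\infty).
\end{equation}
It follows that $J\ge0$ on $[0,\infty)$. So $f$ $p$-dominates $(s,a)$, and $J(0)\ge0$ means that $E\ge0$.

It remains to choose $c$. Put $h=1-(c/a)^{p'}$. If $s(0)\le\int\varphi$, take $c=0$; then $h=1$ and $E=0$, and we are done. Otherwise, note that $\int\varphi>0$ and that $sh\le p'c^{-1}\int(f-c)_+\to0$ as $c\to\|f\|_\infty$. So there is $c>0$ with $sh=\int\varphi$. For this $c$, define
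\[
W(r)=\max_{0\le\theta\le1}\big[(1-(1-\theta)^p)r^p-pc^p\theta\big].
\]
Then $W(r)=0$ for $r\le c$. For $r\ge c$, the maximum is attained at $\theta=1-(c/r)^{p'}$, and $W(r)=r^p-pc^p+(p-1)c^{p+p'}r^{-p'}$. Thus $W(c)=W'(c)=0$. For $z>c$ we have $W''(z)=z^{p-2}\omega(z)$, where
\[
\omega(z)=p(p-1)+p(p'+1)(c/z)^{p+p'}
\]
is decreasing. By Taylor's formula and \eqref{eq:sign},
\[
\int W(f)-sW(a)=\int_c^\infty\omega(z)z^{p-2}D(z)\dd z\le\omega(z_0)J(c)=0 .
\]
Therefore
\begin{align*}
(1-\epsilon^p)\int f^p&\le\int(1-(1-\varphi)^p)f^p\le\int W(f)+pc^p\int\varphi\\
&\le s\big(W(a)+pc^ph\big)=sa^p(1-(1-h)^p).\qedhere
\end{align*}
\end{proof}

Next, we bound the height on one side by the data on the other side.

\begin{lemma}\label{lem:key}
Let $(f,g)$ be a reduced pair. Suppose that $f$ $p$-dominates $(s,a)$ and $g$ $q$-dominates $(t,b)$. Let $\kappa>0$ and $u\in[0,1]$ satisfy $st(1+\kappa)\ge1$ and $\int f^p\le sa^p(1+\kappa u^p)$. Then
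\[
b\le sa(1+\kappa u).
\]
\end{lemma}
\begin{proof}
We first find $\psi:X\to[0,1]$ with
\begin{equation}\label{eq:psi}
\int\psi^2\le\frac1t\le s(1+\kappa),\qquad \int f\psi\ge b .
\end{equation}
As in real interpolation, split $f=(f-z)_++\min(f,z)$ with $z\ge0$. Put $m=\int(f-z)_+$. Since $\|T\|_{1\to\infty}\le1$, we have $(g-m)_+\le|T\min(f,z)|$. So \eqref{eq:dom2}, applied to $g$, gives
\[
b\le m+t^{-1/2}\|\min(f,z)\|_2 .
\]
If $|\{f>0\}|\le1/t$, take $z=0$ and $\psi=1_{\{f>0\}}$. Otherwise choose $z>0$ such that $\psi=\min(f/z,1)$ has $\int\psi^2=1/t$. Then $b\le m+z\int\psi^2=\int f\psi$. This proves \eqref{eq:psi}.

The case $u=0$ follows by letting $u\to0$, so assume $u>0$. Put $c=ua\le a$. For $r\ge0$ and $\theta\in[0,1]$, let
\[
\Delta(r,\theta)=r^p-p(p-1)R_c(r)+(p-1)c^p\theta^2-pc^{p-1}r\theta .
\]
We claim that $\Delta\ge0$. This is clear if $p=1$. If $p>1$ and $r\le c$, it follows from Young's inequality $pc^{p-1}r\theta\le r^p+(p-1)c^p\theta^{p'}$ and from $p'\ge2$. If $r\ge c$, then \eqref{eq:R} gives $\Delta(r,\theta)=\Delta(c,\theta)+pc^{p-1}(r-c)(1-\theta)\ge0$.

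Using \eqref{eq:psi}, and \eqref{eq:R} at $r=a$, we obtain
\begin{equation}\label{eq:deficit}
\begin{split}
0&\le\int\Delta(f,\psi)+p(p-1)J(c)\\
&\le s\big[a^p+\kappa c^p-p(p-1)R_c(a)+(p-1)(1+\kappa)c^p\big]-pc^{p-1}b\\
&=pc^{p-1}\big[sa(1+\kappa u)-b\big].
\end{split}
\end{equation}
This proves the lemma.
\end{proof}

We now multiply the two one-sided estimates, following the scheme of \cite{WW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:red}, it suffices to treat a reduced pair $(f,g)$, with $k=1$. Let $\varphi$ satisfy \eqref{eq:weight}, and let $\chi$ satisfy the corresponding condition for $g,q,\eta$. Lemma \ref{lem:flat} gives data $(s,a,h,E)$ for $f$ and $(t,b,l,F)$ for $g$, with $\int\varphi\int\chi\ge sthl$.

If $st\ge1$, then $sthl\ge hl\ge\Gamma$, because $(0,1,0,h,l)$ is admissible.

If $st<1$, define $\kappa>0$ and $u,v\ge0$ by $st(1+\kappa)=1$, $\kappa u^p=E$ and $\kappa v^q=F$. Then \eqref{eq:adm} holds. If $u,v\le1$, Lemma \ref{lem:key} for $(f,g)$ and for $(g,f)$ gives
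\[
b\le sa(1+\kappa u),\qquad a\le tb(1+\kappa v).
\]
Hence $(1+\kappa u)(1+\kappa v)\ge1+\kappa$, that is, $u+v+\kappa uv\ge1$. This is also true if $u>1$ or $v>1$. By Remark \ref{rem:lower}, $sthl=hl/(1+\kappa)\ge\Gamma$.

If $\varphi$ and $\chi$ are indicators, then $h=l=1$ and the same argument gives $st\ge\gamma$.
\end{proof}

\subsection{A smooth Hirschman-Beckner uncertainty principle}\label{sub:ent}
Following \cite{HLW}, let $H(|x|^2)=-d(|x|^2\log|x|^2)$ and
\[
H^2_\epsilon(|x|^2)=\inf\{H(|x'|^2):\ \|x-x'\|_2\le\epsilon\}.
\]
The error terms in Theorem 3.28 of \cite{HLW} are proportional to $d(I)\epsilon$ and $\tau(I)\eta$. On $\mathbb{Z}_k$ the first one exceeds $\log k$ once $\epsilon$ is of order $(\log k)/k$. We remove this dependence on the dimension. We normalize the transform of $x$ to be a unit vector. The condition on the traces below holds for matrices and for $2$-boxes of irreducible subfactors.

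\begin{theorem}\label{thm:ent}
Let $(\cA,\cB,d,\tau,\cF)$ be an isometric $k$-bi-algebra with $k\ge1$, in which all non-zero projections have trace at least $1$. Let $\|x\|_2=1$, $y=\cF(x)/\sqrt k$ and $\delta=\sqrt{\epsilon^2+\eta^2}\in(0,1)$. Then
\[
H^2_\epsilon(|x|^2)+H^2_\eta(|y|^2)\ge(1-\delta)^2\log k-\delta\log\frac1\delta-25\delta .
\]
For every such $\epsilon$ and $\eta$, the coefficient of $\log k$ is optimal.
\end{theorem}
\begin{proof}
We use an operator inequality for logarithms, in the spirit of \cite{CCYZ,FL}. Let $U=\cF/\sqrt k$, $\|x-x'\|_2\le\epsilon$ and $\|y-y'\|_2\le\eta$. Put
\[
\rho_0=\frac{x'x'^*}{(1+\delta)^2},\qquad \rho=\frac{\rho_0+\delta/k}{1+\delta},
\]
and define $\sigma_0,\sigma$ from $y'$ in the same way. Since $d(\rho_0)\le1$, we have $\rho_0\le1$ and $\delta/(2k)\le\rho\le1$. The same bounds hold for $\sigma_0$ and $\sigma$.

Let these elements act on the $L^2$ spaces by left multiplication. By H\"older's inequality, $\|\sigma_0^{1/2}U\rho_0^{1/2}\|\le\|U\|_{1\to\infty}\le k^{-1/2}$. The row operator $L_\rho=(1+\delta)^{-1/2}(\rho_0^{1/2},\sqrt{\delta/k})$ satisfies $L_\rho L_\rho^*=\rho$. Bounding the four blocks of $L_\sigma^*UL_\rho$ gives
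\[
\|\sigma^{1/2}U\rho^{1/2}\|=\|L_\sigma^*UL_\rho\|\le\frac{k^{-1/2}}{1+\delta}\left\|\begin{pmatrix}1&\sqrt\delta\\ \sqrt\delta&\delta\end{pmatrix}\right\|=k^{-1/2}.
\]
So $U^*\sigma U\le(k\rho)^{-1}$. The logarithm is operator concave and operator monotone, hence $U^*(\log\sigma)U\le-\log k-\log\rho$.

Put $G=(-\log\rho)\oplus(-\log\sigma)$, $\xi=x\oplus y$ and $\xi'=x'\oplus y'$. Then $0\le G\le\log(2k/\delta)$ and $\|\xi-\xi'\|\le\delta$. By convexity of the quadratic form,
\[
\log k\le\langle G\xi,\xi\rangle\le\frac{\langle G\xi',\xi'\rangle}{1-\delta}+\frac{\langle G(\xi-\xi'),\xi-\xi'\rangle}{\delta}\le\frac{\langle G\xi',\xi'\rangle}{1-\delta}+\delta\log\frac{2k}\delta .
\]
On the other hand, $\rho$ commutes with $x'x'^*$ and $\rho\ge(1+\delta)^{-3}x'x'^*$. Therefore $-d(x'x'^*\log\rho)\le H(|x'|^2)+12\delta$, and similarly for $y'$. Thus $\langle G\xi',\xi'\rangle\le H(|x'|^2)+H(|y'|^2)+24\delta$, and the inequality follows.

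For optimality, recall that the unitary Fourier transform of $\mathbb{Z}_k$ exchanges the point mass $e$ at $0$ and the constant $\hat e=k^{-1/2}$. Take $x=(\eta e+\epsilon\hat e)/N$, where $N^2=\delta^2+2\epsilon\eta k^{-1/2}$. Then $y=(\epsilon e+\eta\hat e)/N$. Multiply the coefficient of $\hat e$ by $1-\delta$ in both vectors. This moves them by at most $\epsilon$ and $\eta$. The resulting entropies have sum $(1-\delta)^2\log k+O(1)$.
\end{proof}

\section{The optimal constants}\label{sec:opt}
Let $C^{\cS}$ be the infimum of $\cS^p_\epsilon(x)\cS^q_\eta(\cF(x))/k$ over all $k$, all isometric $k$-bi-algebras and all $x\ne0$. Define $C^{\cN}$ in the same way. By Theorem \ref{thm:main}, $C^{\cS}\ge\Gamma$ and $C^{\cN}\ge\gamma$.

\begin{theorem}\label{thm:opt}
The following statements hold. They remain true if the infima are restricted to square matrices $A$ with $|A_{ij}|\le1$ and $A^*A=kI$.
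\begin{enumerate}
\item If $\max(p,q)=2$ or $p=q=1$, then $C^{\cS}=\Gamma$ and $C^{\cN}=\gamma$ for all $\epsilon,\eta$.
\item If $\Gamma=(1-\epsilon)(1-\eta)$ or $\Gamma\le\frac23(1-\epsilon)(1-\eta)$, then $C^{\cS}=\Gamma$. If $\gamma\le\frac12$, then $C^{\cN}=\gamma$.
\item In all cases, $C^{\cS}\le\frac32\Gamma$ and $C^{\cN}\le\frac32\gamma$.
\item If instead $2<q\le\infty$ and $\eta>0$, then $C^{\cS}=C^{\cN}=0$, even for $\epsilon=0$.
\end{enumerate}
\end{theorem}

We first show how to complete a partial isometry to a unitary without enlarging its entries.

\begin{lemma}\label{lem:dil}
Let $M$ be a matrix with $|M_{ij}|\le1$ such that $V=M/\sqrt k$ is a partial isometry. There is a square matrix $A$ with $|A_{ij}|\le1$ and $A^*A=kI$ such that $A(x\oplus0)=Mx\oplus0$ for all $x$ in the initial space of $V$.
\end{lemma}
\begin{proof}
Add zero rows or columns so that $V$ has size $N\times N$. For $L=2^j\ge N$, consider the Halmos dilation
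\[
U=\begin{pmatrix}V&I-VV^*\\ I-V^*V&-V^*\end{pmatrix}\oplus I_{L-N},
\]
which is a unitary on $\mathbb{C}^N\oplus\mathbb{C}^L$. Let $W_1$ and $W_2$ be the $j$-th tensor powers of
\[
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\quad\text{and}\quad\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\]
All entries of $W_1$, $W_2$ and $W_1W_2$ have modulus $L^{-1/2}$. Put $A=\sqrt k\,(I_N\oplus W_1)U(I_N\oplus W_2)$. Since $U-I$ is supported in a fixed corner, the entries of $A$ outside its upper left $N\times N$ block are $O(L^{-1/2})$. So $A$ has the required properties for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The $1\times1$ identity matrix gives the first of the bounds
\begin{equation}\label{eq:flat}
C^{\cS}\le(1-\epsilon)(1-\eta),\qquad C^{\cN}\le(1-\epsilon^p)(1-\eta^q).
\end{equation}
The second follows from the indicator of the subgroup of order $n$ in $\mathbb{Z}_{n^2}$, as $n\to\infty$.

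Our other examples are block versions of the familiar sum of a point mass and a constant, which is also used in \cite{Ay}. Let $\kappa>0$ be rational, and let $u,v\in[0,1]$ satisfy $u+v+\kappa uv=1$. Take positive integers $n,\lambda,\mu$ with $n\kappa\in\mathbb{Z}$ and $\kappa\lambda\mu\ge1$. Let $M$ have column blocks of sizes $n$ and $n\kappa\lambda^2$, row blocks of sizes $n$ and $n\kappa\mu^2$, and the constant entries
\[
\begin{pmatrix}1&1/\lambda\\1/\mu&-1/(\kappa\lambda\mu)\end{pmatrix}
\]
on the four blocks. On the normalized indicators of the blocks, $M$ acts as $n\big(\begin{smallmatrix}1&\sqrt\kappa\\ \sqrt\kappa&-1\end{smallmatrix}\big)$. It vanishes on their orthogonal complement. So Lemma \ref{lem:dil} applies with $k=n^2(1+\kappa)$. For block-constant vectors,
\[
x=(1,u/\lambda)\quad\Longrightarrow\quad Mx=n(1+\kappa u)\,(1,v/\mu).
\]
The $p$-th power mass of $x$ on the second block is $\kappa u^p\lambda^{2-p}$ times that on the first. The corresponding ratio for $Mx$ is $\kappa v^q\mu^{2-q}$.

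Let $(\kappa,u,v,h,l)$ be admissible. If $\kappa\ge1$, take $\lambda=\mu=1$. If $q=2$, take $\lambda=1$ and $\mu$ large, and symmetrically if $p=2$. By \eqref{eq:adm}, the weights $h$ and $l$ on the first blocks show that $\cS^p_\epsilon(x)\le nh$ and $\cS^q_\eta(Mx)\le nl$. So
\begin{equation}\label{eq:upper}
C^{\cS}\le\frac{hl}{1+\kappa}\qquad\text{if }\kappa\ge1\text{ or }\max(p,q)=2,
\end{equation}
and the same holds for $C^{\cN}$ when $h=l=1$. This extends to irrational $\kappa$ by approximation from below, using Remark \ref{rem:lower}. It extends to $\kappa=0$ by \eqref{eq:flat}.

Statement (1) follows from \eqref{eq:flat} and \eqref{eq:upper}.

If $\kappa\le1$, then $u+v+(u+v)^2/4\ge1$, so $(u+v)^2\ge12-8\sqrt2>2/3$. Suppose that $\Gamma\le\frac23(1-\epsilon)(1-\eta)$. By \eqref{eq:crude} in the appendix, every minimizing sequence eventually has $\kappa>1$. So \eqref{eq:upper} gives $C^{\cS}=\Gamma$. The other parts of (2) are immediate from \eqref{eq:flat} and \eqref{eq:upper}.

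The first bound in (3) follows from (2) and \eqref{eq:flat}. For the second, let $\gamma>1/2$ and take the minimizing tuple with equalities in \eqref{eq:adm}. By \eqref{eq:id} in the appendix and \eqref{eq:flat},
\[
\gamma=(1-\epsilon^p)(1-\eta^q)\frac{(1+\kappa u^p)(1+\kappa v^q)}{1+\kappa}\ge C^{\cN}(u+v)^2\ge\tfrac23C^{\cN}.
\]

For (4), take $u=0$, $v=1$ and $\lambda=1$. Then $x$ is supported on the first block. The relative $q$-norm of $Mx$ on the second block tends to $0$ as $\mu\to\infty$. Hence $C^{\cS}\le C^{\cN}\le1/(1+\kappa)$ for every integer $\kappa\ge1$.
\end{proof}

One might expect the bounds of Theorem \ref{thm:main} to be optimal for all parameters. The next theorem disproves this for $\gamma$ and identifies the exact threshold.

\begin{theorem}\label{thm:rest}
Let $p,q\in[1,2)$.
\begin{enumerate}
\item As $\epsilon,\eta\to0$, we have $C^{\cN}=1-(1+o(1))(\epsilon^p+\eta^q)$.
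\item If $p,q>1$ and $\epsilon,\eta>0$, then $C^{\cN}=\gamma$ if and only if $\gamma\le1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $E=\tilde\epsilon^p$ and $F=\tilde\eta^q$. By Lemma \ref{lem:red}, for lower bounds it suffices to consider a reduced pair $(f,g)$ and top sets of measures $s,t$ such that
\[
\|f_2\|_p^p\le E\|f_1\|_p^p,\qquad \|g_2\|_q^q\le F\|g_1\|_q^q .
\]
Here $f_1,g_1$ are the restrictions to the top sets, $f_2=f-f_1$ and $g_2=g-g_1$. Since $Tf=g$ and $T^*g=f$,
\[
\|f_1\|_2^2-\|g_2\|_2^2=\langle Tf_1,g\rangle-\langle Tf,g_2\rangle=\langle Tf_1,g_1\rangle-\langle Tf_2,g_2\rangle .
\]
Moreover $|\langle Tf_1,g_1\rangle|\le\|f_1\|_1\|g_1\|_1\le\sqrt{st}\,\|f_1\|_2\|g_1\|_2$. Put $\alpha=\|f_2\|_2^2/\|f_1\|_2^2$ and $\beta=\|g_2\|_2^2/\|g_1\|_2^2$. Using $\|f\|_2=\|g\|_2$, we get
\begin{equation}\label{eq:tail}
\frac{1-\alpha\beta}{\sqrt{(1+\alpha)(1+\beta)}}\le\sqrt{st}+\frac{|\langle Tf_2,g_2\rangle|}{\|f_1\|_2\|g_1\|_2}.
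\end{equation}
The left side is decreasing in $\alpha$ and in $\beta$.

(1) The values of $f$ off a top set are at most its values on it. So $\|f_2\|_r^r\le E\|f_1\|_r^r$ for all $r\ge p$, as observed in \cite{Ay}, and similarly for $g$. In particular, $\alpha\le E$ and $\beta\le F$. Take $r=\max(p,q)<2$. The Riesz-Thorin theorem gives $\|T\|_{r\to r'}\le1$. If $st\le1$, H\"older's inequality bounds the last term of \eqref{eq:tail} by
\[
(EF)^{1/r}(st)^{1/r-1/2}\le(E+F)^{2/r}=o(E+F).
\]
Hence $st\ge1-(1+o(1))(E+F)$. The matching upper bound is \eqref{eq:flat}.

(2) One direction is in Theorem \ref{thm:opt}. Suppose that $C^{\cN}=\gamma=1/(1+\kappa)$. Define $u,v\in(0,1)$ by $\kappa u^p=E$ and $\kappa v^q=F$, so that $u+v+\kappa uv=1$. There is a sequence of pairs as above with $st\to\gamma$. We have $st\ge\gamma$ by the proof of Theorem \ref{thm:main}. Let $sa^p=\|f_1\|_p^p$ and $tb^q=\|g_1\|_q^q$.

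We claim that there are functions $f_3$ with $\|f_2-f_3\|_2=o(\|f_1\|_2)$ and
\begin{equation}\label{eq:claim}
\|f_3\|_1\le(\kappa u+o(1))\sqrt s\,\|f_1\|_2,\qquad \|f_3\|_2^2\le(\kappa u^2+o(1))\|f_1\|_2^2 .
\end{equation}
We may multiply the measures of $X,Y$ by $\lambda,1/\lambda$ and replace $T,g$ by $\lambda T,\lambda g$. We may also multiply $f$ and $g$ by a common constant. These changes preserve reduced pairs and the claim. So assume $s=a=1$. Then $f_2\le1$ and $\|f_1\|_2\ge1$.

Lemma \ref{lem:key} gives $1/(t(1+\kappa v))\le b\le1+\kappa u$. Hence $b\to1+\kappa u$. By \eqref{eq:deficit} with $c=u$, and by \eqref{eq:jensen},
\[
\int\Delta(f,\psi)\to0,\qquad \int R_u(f_2)\to0 .
\]
The function $r^{-p}\min_\theta\Delta(r,\theta)$ is continuous on $(0,u)$. It is positive there, since $\theta^{p'}<\theta^2$ for $0<\theta<1$ and Young's inequality is strict at $\theta=0,1$. It tends to $1$ as $r\to0$, since $\min_\theta\Delta(r,\theta)=r^p-O(r^2)$. Also $R_u$ is positive and increasing on $(u,1]$. It follows that, for every $\delta>0$, the integral of $f_2^p$ over $\{|f_2-u|>\delta\}$ tends to $0$. So does that of $f_2^2\le f_2^p$. Let $\delta\to0$ slowly, and let $f_3$ be the restriction of $f_2$ to $\{|f_2-u|\le\delta\}$. Then \eqref{eq:claim} follows from $\int f_3^p\le\kappa u^p$.

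The same claim holds for $g$, with $t$ and $v$. Since $|\langle Tf_3,g_3\rangle|\le\|f_3\|_1\|g_3\|_1$ and $T$ is a contraction, the limit of \eqref{eq:tail} gives
\[
\frac{1-\kappa^2u^2v^2}{\sqrt{(1+\kappa u^2)(1+\kappa v^2)}}\le\sqrt\gamma\,(1+\kappa^2uv).
\]
By \eqref{eq:id}, the left side equals $\sqrt\gamma\,(1+\kappa uv)$. Therefore $\kappa\ge1$.
\end{proof}

The following cases are left open.

\begin{problem}
Let $p,q\in[1,2)$ with $(p,q)\ne(1,1)$. Determine $C^{\cS}$ when $\frac23<\frac{\Gamma}{(1-\epsilon)(1-\eta)}<1$, and determine $C^{\cN}$ when $\gamma>\frac12$.
\end{problem}

\appendix
\section{The function $\Gamma_{p,q}$}\label{sec:app}
We prove Proposition \ref{prop:Gamma}. Every admissible tuple satisfies
\begin{equation}\label{eq:id}
(1+\kappa u^2)(1+\kappa v^2)=(1-\kappa uv)^2+\kappa(u+v)^2=(1+\kappa)(u+v)^2 .
\end{equation}
By \eqref{eq:adm}, $h\ge1-\epsilon$ and $l\ge1-\eta$. Since $(1-(1-h)^p)/h$ is non-increasing in $h$, we get more precisely
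\begin{equation}\label{eq:h}
h\ge(1-\epsilon)(1+\kappa u^p),\qquad l\ge(1-\eta)(1+\kappa v^q).
\end{equation}
Together with \eqref{eq:id}, this gives
\begin{equation}\label{eq:crude}
\frac{hl}{1+\kappa}\ge(1-\epsilon)(1-\eta)(u+v)^2 .
\end{equation}

\begin{proof}[Proof of (1) and (2)]
The upper bound in (1) comes from $\kappa=0$. For the lower bound, use the two-point probability space with weights $1/(1+\kappa)$ and $\kappa/(1+\kappa)$. On it, the first inequality in \eqref{eq:adm} says that $\|(1-h,u)\|_p\le\epsilon\|(1,u)\|_p$. By \eqref{eq:id},
\[
\frac{1-h+\kappa u}{1+\kappa}=\|(1-h,u)\|_1\le\epsilon\|(1,u)\|_2\le\epsilon(u+v).
\]
Add the corresponding inequality for $l,v,\eta$ and divide by $u+v\le1$. This gives
\[
\epsilon+\eta\ge\frac{2-h-l+\kappa}{1+\kappa}\ge1-\frac{hl}{1+\kappa}.
\]

Replacing $h,l$ by $1$ preserves admissibility. So $(1-\epsilon)(1-\eta)\gamma\le\Gamma\le\gamma$, and (2) follows from \eqref{eq:root}.
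\end{proof}

\begin{proof}[Proof of (3)]
For $p=1$, use \eqref{eq:h} and $(1+\kappa u)(1+\kappa v)=1+\kappa$. If $\epsilon\eta=0$, then $\kappa uv=0$, so $u+v=1$ and \eqref{eq:crude} applies. Now let $p>1$ and $\epsilon,\eta>0$. Choose $\alpha\ge w_p(\epsilon)$ and $\beta\ge w_p(\eta)$ with $\alpha+\beta=1$.

Given an admissible tuple, put $s=(1-\epsilon)/h$ and $t=(1-\eta)/l$. Suppose for a contradiction that $st(1+\kappa)>1$. By \eqref{eq:h}, we have $s,t\le1$, $\kappa>0$ and $st<1$. Apply Remark \ref{rem:lower} with $\kappa_0=1/(st)-1$. It gives
\begin{equation}\label{eq:contra}
s(1+\kappa_0u_0)\cdot t(1+\kappa_0v_0)>1 .
\end{equation}
By Young's inequality, $u_0\le u_0^p/(p\alpha^{p-1})+\alpha/p'$. Using \eqref{eq:adm} and $s\kappa_0=1/t-s$, we obtain
\begin{equation}\label{eq:G}
s(1+\kappa_0u_0)\le G(s)-\frac\beta{p's}+\frac\alpha{p't},
\end{equation}
where, with $h=(1-\epsilon)/s$,
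\[
G(s)=\Big(1-\frac\alpha{p'}-\frac1{p\alpha^{p-1}}\Big)s+\frac{s(1-(1-h)^p)}{p\alpha^{p-1}(1-\epsilon^p)}+\frac\beta{p's}.
\]
The first coefficient is non-positive, again by Young's inequality. Moreover,
\[
s^2\frac{\mathrm{d}}{\mathrm{d}s}\big[s(1-(1-h)^p)\big]=p(p-1)(1-\epsilon)^2\int_0^1\theta(1-h\theta)^{p-2}\dd\theta
\]
is non-increasing in $s$, because $p\le2$. So $s^2G'(s)$ is non-increasing on $[1-\epsilon,1]$. Since
\[
G'(1)=\frac1p\Big(1-\big(w_p(\epsilon)/\alpha\big)^{p-1}\Big)\ge0,
\]
we get $G(s)\le G(1)=1+(\beta-\alpha)/p'$. Adding \eqref{eq:G} to its symmetric counterpart gives $s(1+\kappa_0u_0)+t(1+\kappa_0v_0)\le2$. This contradicts \eqref{eq:contra}.

Finally, $w_p(\epsilon)\le\sqrt\epsilon$ is the inequality $p\sinh z\le\sinh(pz)$ for $\epsilon=e^{-2z}$.
\end{proof}

\begin{proof}[Proof of (4)]
We have $w_2(\epsilon)=2\epsilon/(1+\epsilon)$. So $w_2(\epsilon)+w_2(\eta)-1$ has the sign of $\epsilon+\eta+3\epsilon\eta-1$, and the first case of \eqref{eq:22} follows from (3). In the second case, put
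\[
a=\frac{\sqrt{1-\epsilon^2}}{\cos\theta}-1,\qquad b=\frac{\sqrt{1-\eta^2}}{\sin\theta}-1 .
\]
Both are positive on $(\arcsin\epsilon,\arccos\eta)$, and $ab\le0$ on the rest of $(0,\pi/2)$. Fix $\theta$ in this interval.

For an admissible tuple, $(1-\epsilon^2)(1+\kappa u^2)\le h(2-h)$. By the arithmetic-geometric mean inequality, $2(1+a)\le2-h+h/((1+\kappa u^2)\cos^2\theta)$. The same argument applies to $b$. Thus
\[
2a\le h\,\frac{\tan^2\theta-\kappa u^2}{1+\kappa u^2},\qquad 2b\le l\,\frac{\cot^2\theta-\kappa v^2}{1+\kappa v^2}.
\]
The product of the two numerators is at most $(1-\kappa uv)^2=(u+v)^2$. By \eqref{eq:id}, $4ab\le hl/(1+\kappa)$. Hence $4ab\le\Gamma$.

Now let $\theta$ be any critical point of $ab$ in the interval, for instance a maximum. Put $u=2a/(1+a)$, $v=2b/(1+b)$ and $m=u+v$. The critical point equation is $\tan^2\theta=u/v$. So
\[
1-\epsilon^2=(1+a)^2\cos^2\theta=\frac{4vm}{(2m-um)^2}.
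\]
If $m>1$, this exceeds $4vm/(2m-u)^2=1-u^2/(2m-u)^2$. Then $w_2(\epsilon)<u/m$, and likewise $w_2(\eta)<v/m$. This contradicts $w_2(\epsilon)+w_2(\eta)\ge1$. Therefore $m\le1$, and in particular $a,b<1$.

Take $\kappa=(1-m)/(uv)$, $h=1-a$ and $l=1-b$. Then $1+\kappa u^2=m(1-u)/v$, so $(1-\epsilon^2)(1+\kappa u^2)=4(1-u)/(2-u)^2=1-a^2$. The same computation applies to $v$, so the tuple is admissible. Finally,
\[
1+\kappa=\frac{(1-u)(1-v)}{uv},\qquad h=\frac{2a(1-u)}u,\qquad l=\frac{2b(1-v)}v .
\]
Hence $hl/(1+\kappa)=4ab$, which proves \eqref{eq:22}. When $\epsilon=\eta$, the critical point $\theta=\pi/4$ gives the value $4(\sqrt{2-2\epsilon^2}-1)^2$.
\end{proof}

\end{document}
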